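# A complete solution to the twofold Oberwolfach problem for orders congruent to 1 modulo 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twofold Oberwolfach problem asks whether $n$ participants can be seated at round tables of prescribed sizes $m_1,\dots,m_t$, where $m_1+\dots+m_t=n$, for $n-1$ nights so that any two of them are neighbours exactly twice. We show that this is possible for every $n\equiv 1\pmod 6$ and every choice of table sizes $m_i\ge 3$. The proof is constructive, and it needs no lower bound on $n$ and no computer search.

**Keywords:** Oberwolfach problem, 2-factorization, complete multigraph, cycle decomposition.

## 1. Introduction

In 1967, Ringel asked whether an odd number $n$ of participants can be seated at round tables of sizes $m_1,\dots,m_t$ on successive nights so that any two are neighbours exactly once. This is the Oberwolfach problem. In its $\lambda$-fold version, which we denote by $\mathrm{OP}_\lambda(m_1,\dots,m_t)$, any two participants must be neighbours exactly $\lambda$ times.

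In graph-theoretic terms, a solution is a decomposition of $\lambda K_n$ into 2-factors, each consisting of cycles of lengths $m_1,\dots,m_t$. Such multigraph problems also underlie the honeymoon Oberwolfach problem of Lepine and Šajna [15], which is equivalent to an edge-coloured decomposition problem for $4K_n$. Akbari [1] solved the generalized honeymoon problem with one round table, in many cases by starting from a cycle decomposition of $2K_n$. For several tables, the corresponding problem for $2K_n$ is itself open.

The twofold problem has been settled for tables of equal size [12], for two tables [4, 17], for tables of even sizes [3], and when one table is sufficiently large compared with the others [10]. Results that allow *all* table sizes are rarer. Doubling a solution for $\lambda=1$ gives such results in three ranges:

- odd $n\le 100$, apart from two instances that are unsolvable for $\lambda=1$ (see [16]);
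- an infinite set of primes, by Bryant and Scharaschkin [8];
- all sufficiently large odd $n$, by the non-constructive theorem of Glock, Joos, Kim, Kühn and Osthus [11].

Alspach, Bryant, Horsley, Maenhaut and Scharaschkin [2] also solved the problem for $\lambda=4$ and all odd prime orders.

We solve the twofold problem for all table sizes and all orders in a full residue class.

**Theorem 1.1.** *Let $n\equiv 1\pmod 6$, and let $m_1,\dots,m_t\ge 3$ be integers with sum $n$. Then $\mathrm{OP}_2(m_1,\dots,m_t)$ has a solution. Consequently, $\mathrm{OP}_\lambda(m_1,\dots,m_t)$ has a solution for every even $\lambda$.*

The theorem does not settle Ringel's original case $\lambda=1$, the other residue classes modulo 6, or the generalized honeymoon problem.

Sections 2 and 3 contain the terminology and two known tools, and Section 4 outlines the argument. The constructions occupy Sections 5–8, and Theorem 1.1 is deduced in Section 9.

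## 2. Terminology

Graphs may have parallel edges, and a *2-cycle* is a pair of parallel edges. The multigraph $\lambda K_n$ has $\lambda$ edges between any two of its $n$ vertices. A *2-factor* is a spanning 2-regular subgraph, and a *2-factorization* is a decomposition into 2-factors. The *type* of a 2-regular graph is the list of its cycle lengths. We write $\ell^{\langle k\rangle}$ for $k$ entries equal to $\ell$. The *union* of a list of graphs is taken with edge multiplicities added.

A list $(\ell_1,\dots,\ell_r)$ is a *refinement* of $(m_1,\dots,m_t)$ if its entries can be partitioned into $t$ groups with sums $m_1,\dots,m_t$.

**Definition 2.1.** Let $S\subset V$, and let $\mathcal F$ be a list of 2-regular graphs with vertex set $V$ and without 2-cycles. We call $\mathcal F$ an *$S$-block* if its union has no edge inside $S$, and has exactly one edge between each vertex of $S$ and each vertex of $V\setminus S$.

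An $S$-block is *anchored of type $(\ell_1,\dots,\ell_r)$* if there are vertices $\alpha_1,\dots,\alpha_r\in S$, called *anchors*, with the following property. In every member of $\mathcal F$, each cycle contains exactly one anchor, and the cycle through $\alpha_i$ has length $\ell_i$.

## 3. Previous tools and results

The first lemma is standard. It is the argument behind Šajna's recolouring lemma, given in [1, Section 4].

**Lemma 3.1.** *If every component of a multigraph has an even number of edges, then the multigraph has an orientation in which every in-degree is even.*

*Proof.* Orient the edges arbitrarily. In each component, the number of vertices of odd in-degree is even. If there are two such vertices, reverse all edges of a path between them. This changes the parity of their in-degrees and of no other in-degree. Repeat until no in-degree is odd. ∎

The second tool is Walecki's zigzag path.

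**Lemma 3.2.** *The elements of $\mathbb Z_q$ can be ordered as $z_0,\dots,z_{q-1}$ so that the list $\pm(z_i-z_{i-1})$, $1\le i\le q-1$, contains every nonzero element of $\mathbb Z_q$ exactly twice.*

*Proof.* For the ordering $0,1,-1,2,-2,\dots$, we have $z_i-z_{i-1}=\pm i$. ∎

## 4. Proof strategy and overview

Write $n=6q+1$. We decompose $2K_n$ into three anchored blocks, each with $2q$ members.

In Section 5 we show that any two cycles in the type of an anchored block can be merged, in all of its members at once, without changing its union. It therefore suffices to treat tables of sizes 3, 4 and 5. For these, we proceed in three steps.

1. We construct a 2-factorization of $4K_{3q+1}$ on three equal parts and one further vertex $\infty$ (Section 6).
2. We give its edges signs so that every cycle of length at least 3 has even sign (Section 7).
3. We split each vertex other than $\infty$ into two, following the signs. This produces the three blocks (Section 8).

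Several ingredients have precedents. The use of three parts goes back to Bose [5], and holding a set of vertices fixed while the others rotate is the method of Hilton and Johnson [14]. Vertex doubling was used by Häggkvist [13] and by Buratti and Traetta [9]. Exchanging edges at two vertices along alternating paths is a technique of Bryant, Horsley and Maenhaut [7]; see also [6]. The graph on cycles used in Section 7 is modelled on the decomposition graph in [1].

## 5. Merging cycles in an anchored block

**Lemma 5.1.** *Let $\mathcal F$ be an anchored $S$-block of type $(\ell_1,\ell_2,\ell_3,\dots,\ell_r)$. Then there is an anchored $S$-block of type $(\ell_1+\ell_2,\ell_3,\dots,\ell_r)$ with the same union.*

*Proof.* Let $\alpha=\alpha_1$, $\beta=\alpha_2$ and $B=V\setminus S$. In each member of $\mathcal F$, the vertex $\alpha$ has two distinct neighbours. By Definition 2.1, these pairs of neighbours form a perfect matching $M_\alpha$ of $B$. Define $M_\beta$ in the same way.

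The union of two perfect matchings is bipartite. Hence some set $Z\subseteq B$ contains exactly one end of each edge of $M_\alpha$ and exactly one end of each edge of $M_\beta$.

For $F\in\mathcal F$, let $x_F$ be the neighbour of $\alpha$ in $F$ that lies in $Z$, and let $y_F$ be the neighbour of $\beta$ in $F$ that lies in $Z$. Replace the edges $\alpha x_F$ and $\beta y_F$ of $F$ by $\alpha y_F$ and $\beta x_F$. The deleted edges lie in two disjoint cycles, of lengths $\ell_1$ and $\ell_2$. The replacement joins these into one cycle of length $\ell_1+\ell_2$ and leaves all other cycles unchanged.

Both $F\mapsto x_F$ and $F\mapsto y_F$ are bijections from $\mathcal F$ to $Z$. Over all members, therefore, the deleted edges and the added edges are the same, namely $\alpha z$ and $\beta z$ for $z\in Z$. The union is unchanged, so the new list is an $S$-block. It is anchored by $\alpha_1,\alpha_3,\dots,\alpha_r$. ∎

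Repeated application gives the following.

**Corollary 5.2.** *If the type of an anchored $S$-block is a refinement of $(m_1,\dots,m_t)$, then its union has a 2-factorization in which every factor has type $(m_1,\dots,m_t)$.*

## 6. A 2-factorization of $4K_{3q+1}$

Throughout Sections 6–8, fix integers $q\ge1$ and $a,b,c\ge0$ with
$$3a+4b+5c=6q+1 .$$

### 6.1 The starter

**Lemma 6.1.** *There exist a 2-regular multigraph $H$ of order $3q+1$, an independent set $A\subset V(H)$ of size $q+1$, and a cycle $R$ of $H$ of length $r\in\{2,3\}$, with the following properties.*

1. *Every cycle of $H$ contains a vertex of $A$, and $R$ contains exactly one.*
2. *Every cycle of $H$ of length at least 3 has an edge with no end in $A$.*
3. *Replace $R$ by a $(2r-1)$-cycle, every other 2-cycle by a 4-cycle, and every remaining cycle by two copies of itself. The result has type $(3^{\langle a\rangle},4^{\langle b\rangle},5^{\langle c\rangle})$.*

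*Proof.* Exactly one of $a$ and $c$ is odd. Let $r=2$ if $a$ is odd, and $r=3$ if $c$ is odd. With $a'=\lfloor a/2\rfloor$ and $c'=\lfloor c/2\rfloor$, we have
$$r+3a'+2b+5c'=3q+1 .$$

Let $D=q-a'-b-c'$, so that $3D=2c'+r-1-b$. Put $p=\max\{D,0\}$ and $w=\max\{-D,0\}$. Since $3D\le 2c'+2$, we have $p\le c'$. Since $-3D\le b$, we have $2w\le b$.

Let $H$ consist of $R$ together with $b-2w$ cycles of length 2, $a'$ cycles of length 3, $w$ cycles of length 4, and $c'$ cycles of length 5. Then $H$ has order $3q+1$ and satisfies (3).

Form $A$ by choosing one vertex from every cycle, and a second, non-adjacent vertex from $p$ of the 5-cycles. Then (1) and (2) hold, and
$$|A|=1+(b-2w)+a'+w+c'+p=1+a'+b+c'+D=q+1. \qquad ∎$$

We call $R$ the *root* and the vertices of $A$ *hubs*. Denote the hub in $R$ by $h_\infty$, and the other hubs by $h_x$ for $x\in\mathbb Z_q$. An edge of $H$ is a *spoke* if it is incident with a hub, and a *rim edge* otherwise. At each hub, designate one spoke as *first* and the other as *second*.

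The graph $L=H-A$ is a disjoint union of paths, some possibly trivial. It has $2q$ vertices and $(3q+1)-2(q+1)=q-1$ edges.

**Lemma 6.2.** *The vertices of $L$ can be labelled bijectively by $\{1,2\}\times\mathbb Z_q$ so that the following hold.*

1. *The two ends of each edge have the same first coordinate.*
2. *Every nonzero element of $\mathbb Z_q$ occurs exactly twice as $y-y'$, where $((k,y),(k,y'))$ ranges over the ordered pairs of adjacent vertices of $L$.*

*Proof.* The nontrivial paths of $L$ have lengths $k_1,\dots,k_u$ with sum $q-1$. Cut the path $z_0z_1\dots z_{q-1}$ of Lemma 3.2 into consecutive subpaths $P_1,\dots,P_u$ of these lengths.

Label the $i$-th nontrivial path of $L$ by the vertices of $P_i$, with first coordinate 1 if $i$ is odd and 2 if $i$ is even. Subpaths whose indices have the same parity are vertex-disjoint, so no label is repeated. Give the unused labels to the isolated vertices of $L$. Property (1) is clear, and (2) follows from Lemma 3.2. ∎

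### 6.2 The factors

Let $U_i=\{i\}\times\mathbb Z_q$ for $i\in\mathbb Z_3$, and let $Q=U_0\cup U_1\cup U_2\cup\{\infty\}$. For each ordering $\sigma=(i,j,k)$ of $\mathbb Z_3$ and each $s\in\mathbb Z_q$, let $H_{\sigma,s}$ be the image of $H$ under the bijection $V(H)\to Q$ given by
$$h_\infty\mapsto\infty,\qquad h_x\mapsto(i,x),\qquad (1,y)\mapsto(j,y+s),\qquad (2,y)\mapsto(k,y+s).$$
We say that $H_{\sigma,s}$ has *class* $i$, so there are $2q$ factors of each class. The terms root, hub, spoke, first, second and rim edge carry over to each factor.

**Lemma 6.3.** *The $6q$ graphs $H_{\sigma,s}$ form a 2-factorization of $4K_{3q+1}$ on $Q$. More precisely:*

1. *For $u\in U_i\cup\{\infty\}$ and $v\in Q\setminus(U_i\cup\{\infty\})$, the factors of class $i$ contain exactly two edges joining $u$ and $v$. One is a first spoke at $u$, and the other is a second spoke at $u$.*
2. *Any two vertices in the same part $U_j$ are joined by exactly four rim edges.*

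*Proof.* Over the factors of class $i$, the image of each hub is constant. The image of each vertex of $L$ runs exactly once through the two parts other than $U_i$. This gives (1).

For (2), fix $i\ne j$. Among the factors of class $i$, the part $U_j$ receives every translate of the edges of $L$ with first coordinate 1, and every translate of those with first coordinate 2. By Lemma 6.2(2), these cover each pair in $U_j$ twice. There are two choices of $i$, which proves (2).

Finally, a pair with one vertex in $U_i$ and one in $U_j$, where $i\neq j$, is covered twice in class $i$ and twice in class $j$. A pair $\{\infty,v\}$ with $v\in U_j$ is covered twice in each of the two classes other than $j$. ∎

We call the two edges in Lemma 6.3(1) a *spoke pair*. Every spoke lies in exactly one spoke pair, and the two spokes of a pair lie in images of the same cycle of $H$. In particular, the two edges of any 2-cycle form a spoke pair.

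## 7. Signing the edges

**Lemma 7.1.** *The edges of the factors $H_{\sigma,s}$ can be given signs in $\mathbb Z_2$ so that:*

- **(S1)** *the two edges of each spoke pair have different signs;*
- **(S2)** *among any four parallel rim edges, two have each sign;*
- **(S3)** *the signs on each cycle of length at least 3 sum to $0$.*

*Proof.* Give the two edges of each 2-cycle different signs. Let $\mathcal C$ be the set of cycles of length at least 3 in the factors, where cycles in different factors are regarded as different. All rim edges lie in members of $\mathcal C$.

Split every set of four parallel rim edges into two *rim pairs*. Define a multigraph $\Gamma$ with vertex set $\mathcal C$ as follows. For each rim pair, and for each spoke pair that is not a 2-cycle, $\Gamma$ has one edge joining the cycles that contain the two members of the pair. Choose the rim pairs so that $\Gamma$ has as few components as possible.

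**Claim 1.** *$\Gamma$ has no bridge.*

Suppose it has one, and let $\mathcal S$ be the set of cycles on one side of the bridge, within its component. The union of the cycles in $\mathcal S$ consists of complete pairs of parallel edges, together with one edge from the pair that defines the bridge. The ends of this edge have odd degree in the union. This is impossible in a union of cycles.

**Claim 2.** *The cycles containing four parallel rim edges all lie in one component of $\Gamma$.*

Otherwise, the two rim pairs $\{e_1,e_2\}$ and $\{e_3,e_4\}$ give edges in different components. By Claim 1, deleting these two edges of $\Gamma$ leaves both components connected. Using the pairs $\{e_1,e_3\}$ and $\{e_2,e_4\}$ instead therefore joins the two components, contrary to our choice.

By Claim 2, the components of $\Gamma$ are the classes of the equivalence relation on $\mathcal C$ generated by two relations: containing the two edges of a spoke pair, and containing parallel rim edges.

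A permutation $\pi$ of $\mathbb Z_3$ acts on $Q$ by $(i,x)\mapsto(\pi(i),x)$, fixing $\infty$. It maps $H_{\sigma,s}$ to $H_{\pi\sigma,s}$ and preserves both relations. Hence $\pi$ permutes the components of $\Gamma$.

**Claim 3.** *Every component $K$ of $\Gamma$ has an even number of edges.*

By Claim 2, the rim pairs in $K$ come in twos. A cycle with $d$ hubs has $2d$ spokes, so the number of spoke pairs in $K$ is
$$\sum_{C\in V(K)}d(C),$$
where $d(C)$ is the number of hubs of $C$. It remains to show that this sum is even.

Take $C\in V(K)$. By Lemma 6.1(2), $C$ has a rim edge, say inside $U_j$. Let $\pi$ be the transposition of $\mathbb Z_3$ that fixes $j$. Since $\pi$ fixes $U_j$ pointwise, $C$ and $\pi(C)$ contain parallel rim edges. Hence $\pi$ maps $K$ to itself.

Since $\pi\sigma\ne\sigma$ for every ordering $\sigma$, the involution $\pi$ fixes no member of $\mathcal C$. It also preserves $d$. The terms of the sum therefore occur in equal pairs, which proves Claim 3.

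By Lemma 3.1, we can orient $\Gamma$ so that all in-degrees are even. In each pair, give sign 1 to the edge lying in the cycle at the head of the corresponding arc, and sign 0 to the other edge. Then (S1) and (S2) hold. The number of edges of sign 1 in a cycle $C\in\mathcal C$ is its in-degree, so (S3) holds as well. ∎

## 8. Passing from $4K_{3q+1}$ to $2K_{6q+1}$

Let $V=\{\infty\}\cup\big((Q\setminus\{\infty\})\times\mathbb Z_2\big)$, so that $|V|=6q+1$. Write $v_g$ for $(v,g)$, and let $S_i=\{\infty\}\cup(U_i\times\mathbb Z_2)$.

**Lemma 8.1.** *The multigraph $2K_{6q+1}$ on $V$ has a 2-factorization $\mathcal F_0\cup\mathcal F_1\cup\mathcal F_2$ in which each $\mathcal F_i$ is an anchored $S_i$-block of type $(3^{\langle a\rangle},4^{\langle b\rangle},5^{\langle c\rangle})$.*

*Proof.* Take signs as in Lemma 7.1. Lift each factor $H_{\sigma,s}$ to a graph on $V$ by the following rules.

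- An edge $uv$ of sign $\varepsilon$, with $u,v\neq\infty$, is replaced by the edges $u_0v_\varepsilon$ and $u_1v_{1+\varepsilon}$.
- The first spoke $\infty v$ at $\infty$ is replaced by the edges $\infty v_0$ and $\infty v_1$.
- The second spoke $\infty v$ at $\infty$ is replaced by the edge $v_0v_1$.

Let $\mathcal F_i$ be the list of lifts of the factors of class $i$.

*The type.* If $r=2$, the root lifts to the triangle $\infty v_0v_1$. If $r=3$, let the root be $\infty uv$, with first spoke $\infty u$. It lifts to the 5-cycle $\infty u_0v_\varepsilon v_{1+\varepsilon}u_1$, where $\varepsilon$ is the sign of $uv$.

By (S1), every other 2-cycle lifts to a 4-cycle. By (S3), every remaining cycle lifts to two disjoint cycles of the same length, each containing exactly one of $v_0,v_1$ for every vertex $v$ of the original cycle. By Lemma 6.1(3), each lift is a 2-factor of the required type.

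*The edges.* Let $u,v\in Q\setminus\{\infty\}$ be distinct. The four edges joining them are either two spoke pairs or four rim edges. By (S1) and (S2), two of them have each sign. Hence every pair $\{u_g,v_{g'}\}$ is covered exactly twice.

The four edges joining $\infty$ and $v$ are two first spokes and two second spokes. Hence each of $\infty v_0$, $\infty v_1$ and $v_0v_1$ is covered exactly twice. Thus the lifts form a 2-factorization of $2K_{6q+1}$.

*The blocks.* No member of $\mathcal F_i$ has an edge inside $S_i$. Let $v\in Q\setminus(U_i\cup\{\infty\})$. For $u\in U_i$, the class-$i$ spoke pair joining $u$ and $v$ has one edge of each sign, so it lifts to the four edges $u_gv_{g'}$, each once. The class-$i$ spoke pair joining $\infty$ and $v$ contributes each of $\infty v_0$ and $\infty v_1$ once. By Lemma 6.3(1), $\mathcal F_i$ is an $S_i$-block.

*The anchors.* Take $\infty$ as the anchor for the root. In every other cycle of $H$, choose one hub. Its image $u\in U_i$ is the same in all factors of class $i$. Take $u_0$ as an anchor if the cycle has length 2, and take both $u_0$ and $u_1$ otherwise.

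By the description of the lifts, every cycle of every member of $\mathcal F_i$ contains exactly one anchor. The length of that cycle depends only on the anchor. ∎

## 9. Proof of the main result

We restate the theorem for convenience.

**Theorem 1.1.** *Let $n\equiv 1\pmod 6$, and let $m_1,\dots,m_t\ge 3$ be integers with sum $n$. Then $\mathrm{OP}_2(m_1,\dots,m_t)$ has a solution. Consequently, $\mathrm{OP}_\lambda(m_1,\dots,m_t)$ has a solution for every even $\lambda$.*

*Proof.* Write $n=6q+1$, where $q\ge1$. Every integer $m\ge3$ is a sum of terms from $\{3,4,5\}$. Hence $(m_1,\dots,m_t)$ has a refinement $(3^{\langle a\rangle},4^{\langle b\rangle},5^{\langle c\rangle})$ with $3a+4b+5c=6q+1$.

By Lemma 8.1, $2K_n$ decomposes into three anchored blocks of this type. By Corollary 5.2, the union of each block has a 2-factorization whose factors all have type $(m_1,\dots,m_t)$. Together, these three factorizations solve $\mathrm{OP}_2(m_1,\dots,m_t)$.

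For even $\lambda$, take $\lambda/2$ copies of this solution. ∎
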